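\documentclass[preprint,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}

\begin{document}

\title{Condensate formation by evaporation of a Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the many-body Schr\"odinger equation, we prove that evaporative
cooling produces a Bose-Einstein condensate. We consider a trapped gas with
repulsive interactions that is weakly coupled to an untrapped internal state,
and use neither a heat bath nor an assumption of thermalization. For a generic
trap and interaction strength, we show that every many-body level that has
enough energy to emit an atom does so. Hence any state of finite energy cools
until the excitation energy of the whole cloud is below the energy of a single
escaping atom. In the Gross-Pitaevskii limit the fraction of the initial atoms
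that ends up in the condensate tends to one, even if initially no orbital holds
more than one atom. The time required is finite and is bounded in terms of
golden-rule rates, but we do not determine how it grows with the number of
atoms.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The first Bose-Einstein condensates in rubidium, sodium, and atomic hydrogen
\cite{experiments} were all obtained by evaporative cooling \cite{hess}. In
this method a radio-frequency field transfers atoms with an energy above a
certain value, known as the knife, to an internal state that is not trapped.
The atoms that stay behind touch no colder body. They can lower their entropy
only by colliding with each other and occasionally sending one atom over the
knife.

Shortly before these experiments, Stoof concluded that this procedure does lead
to condensation \cite{stoof}. He described the cooling by a Boltzmann equation
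and the subsequent nucleation in the $T$-matrix approximation. He found that a
condensate fraction of $O(a/\Lambda)$ appears, with $a$ the scattering length
and $\Lambda$ the thermal wavelength, and that it does so within the lifetime
of the gas if elastic collisions are much more frequent than inelastic ones.
Quantitative kinetic theories of evaporation \cite{luiten} and of condensate
growth \cite{growth} have since been developed. For the isotropic quantum
Boltzmann equation, condensation in finite time below the critical temperature
is now a theorem \cite{ev,luo}.

All these treatments assume a kinetic description of the collisions. The
rigorous derivations of condensate dynamics from the Schr\"odinger equation, on
the other hand, assume that the condensate is there from the start \cite{esy}.
Recently Chen and Mezher obtained a condensate dynamically, but by a different
mechanism in which the atoms radiate photons \cite{chen}. We know of no proof
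that evaporation alone, governed by the many-body Hamiltonian, forms a
condensate.

Energy conservation suggests that it should, and very efficiently. Let $N$ atoms
have a total energy $\Ecal$ and let the knife be at $\varepsilon$. Then at most
$\Ecal/\varepsilon$ atoms can leave, which is a small fraction if the knife is
high. If the emission continues for as long as it is energetically allowed, the
entire cloud ends with an excitation energy below $\varepsilon$, and for large
$N$ such a cloud is condensed. The difficulty is the word ``if''. The gas may
get stuck in a dark state, that is, a level that has enough energy to emit an
atom but cannot pass this energy to any one atom. In the ideal gas every
configuration with all atoms below the knife is stuck in this way. In kinetic
theory the problem is removed by assuming ergodicity, which has never been
established for a realistic Bose gas.

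We show here that ergodicity is not needed. For a generic trap and interaction
strength there are no dark states at all (Theorem~\ref{t1}). For weak
out-coupling the exact evolution therefore realizes the above scenario
(Theorem~\ref{t2}), and it turns almost all atoms of an uncondensed dilute gas
into a condensate (Theorem~\ref{t3}). This establishes Stoof's conclusion that
evaporation forms a condensate, with the fraction $O(a/\Lambda)$ replaced by a
fraction tending to one. It does not establish his estimate of the time
involved, a point to which we return in Sec.~\ref{discussion}.

\section{EVAPORATION}

We first specify the model. We then exclude dark states, which is a purely
spectral problem, and afterwards use the result to control the time evolution.

\subsection{Model}

In units with $\hbar=2m=1$, the Hamiltonian of $M$ trapped bosons is
\begin{equation}
H_M(V,\lambda)=\sum_{i=1}^{M}\left(-\nabla_i^2+V(x_i)\right)+\lambda W\:,
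\qquad W=\sum_{i<j}w(x_i-x_j)\:.
\end{equation}
The pair potential $w\geq0$ on $\mathbb{R}^3$ is even, bounded and integrable,
with $\int w>0$. The physical case is $\lambda>0$, and $\lambda$ need not be
small.

Let $\mathcal{X}$ be the separable Banach space of real continuous functions $V$
for which $V(x)/(1+x^2)$ extends continuously to the sphere at infinity, with
norm $\sup|V|/(1+x^2)$. The admissible traps form the open convex set
$\mathcal{V}\subset\mathcal{X}$ on which $\inf V/(1+x^2)>0$. They thus grow
quadratically far away and have an arbitrary shape in any finite region. A
subset of $\mathcal{V}$ is called residual if it contains a countable
intersection of open dense sets. By Baire's theorem it is then dense.

The operators $H_M(z)$, with $z=(V,\lambda)\in\mathcal{V}\times\mathbb{R}$, have
compact resolvent and a common form domain, and their forms are affine in $z$.
We use three standard consequences \cite{kato}. The spectral projection on an
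isolated group of eigenvalues is analytic in $z$. Along any straight segment in
$\mathcal{V}\times\mathbb{R}$ all eigenvalues, and a complete orthonormal set of
eigenvectors, can be chosen analytic. Finally, the ground state $\Phi_M$ is
nondegenerate, and hence analytic. We denote its energy by $E^0_M$ and take
$\Phi_0$ to be the vacuum, with $E^0_0=0$.

Let $\psi(x)$ and $\chi(x)$ annihilate a trapped and an untrapped atom,
respectively. Untrapped atoms move freely and do not collide. In the rotating
frame the total Hamiltonian is that of an output coupler \cite{japha},
\begin{equation}\label{total}
H=H_S+\int dx\:\chi^\dagger(\varepsilon-\nabla^2)\chi+\Omega I\:,\qquad
I=\int dx\:u(x)\left(\chi^\dagger\psi+\psi^\dagger\chi\right).
\end{equation}
Here $H_S=\bigoplus_M H_M$, the knife $\varepsilon>0$ is set by the frequency of
the field, and $\Omega$ is its strength. The profile obeys
$0<u(x)\leq e^{-c|x|}$ for some $c>0$. The number of trapped atoms is denoted by
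$\Ncal$. Initially all $N$ atoms are trapped, in an arbitrary pure or mixed
state with $\langle H_S\rangle\leq\Ecal$.

We label the levels of the trapped gas by $\alpha$, with atom number $M_\alpha$
and energy $E_\alpha$. A level with $M_\alpha=M\geq1$ is called \emph{hot} if
\begin{equation}\label{hot}
E_\alpha>E^0_{M-1}+\varepsilon\:.
\end{equation}
All other levels are \emph{cold}. For $\lambda\geq0$ we have
$E^0_{M-1}\leq E^0_M$, so a cold level lies at most $\varepsilon$ above the
ground state with the same number of atoms. With
$D_{\beta\alpha}(x)=\langle\beta|\psi(x)|\alpha\rangle$, the golden-rule rate
for the transition $\alpha\rightarrow\beta$ is $\Omega^2R_{\alpha\beta}$, where
\begin{equation}\label{rate}
R_{\alpha\beta}=2\pi\int d^3k\:\big|\widehat{uD_{\beta\alpha}}(k)\big|^2\,
\delta(k^2+\varepsilon+E_\beta-E_\alpha)
\end{equation}
and the hat is the unitary Fourier transform. The total rate
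$\Gamma_\alpha=\sum_\beta R_{\alpha\beta}$ vanishes for cold levels. A dark
state is a hot level with $\Gamma_\alpha=0$.

\subsection{Dark states}

One open channel is enough to make a level decay. We choose the channel that is
energetically allowed for every hot level, namely the one that leaves the ground
state behind. Its amplitude is the Dyson orbital
$D_\alpha(x)=\langle\Phi_{M-1}|\psi(x)|\alpha\rangle$. In the ideal gas this
vanishes as soon as two atoms are excited. Interactions change that completely.

\begin{theorem}\label{t1}
Given $w$, there is a residual set of traps $V\in\mathcal{V}$ such that for all
but countably many $\lambda$ the following holds. For every $M\geq1$, all
eigenvalues of $H_M(V,\lambda)$ are nondegenerate and all eigenstates have
$D_\alpha\neq0$.
\end{theorem}

A direct perturbative proof would have to exclude cancellations among diagrams
of arbitrarily high order. We use analytic continuation instead. If $D_\alpha$
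vanishes identically in the parameters, then going around a level crossing
passes this property to a state with fewer excited atoms. Repeating this, we
reach a state with at most one excited atom, for which it is false. The proof
has four steps.

\emph{Step 1: a reference trap.} Take $V_0=1+\sum_i\omega_i^2x_i^2$ with
rationally independent frequencies. Its real orbitals $\varphi_\nu$,
$\nu\in\mathbb{N}_0^3$, are nondegenerate, with excitation energies
$2\omega\cdot\nu$. The collision $(\nu,\mu)\rightarrow(0,\nu+\mu)$ is therefore
resonant. Its amplitude is
\begin{equation}
g_{\nu\mu}=\int dx\,dx'\:w(x-x')\,\varphi_0(x)\varphi_{\nu+\mu}(x')
\left[\varphi_\nu(x)\varphi_\mu(x')+\varphi_\mu(x)\varphi_\nu(x')\right].
\end{equation}
We can choose the frequencies so that no $g_{\nu\mu}$ vanishes. Indeed, the
replacement $\omega\rightarrow\kappa^2\omega$ gives
$g_{\nu\mu}=\kappa^3\int dx\,w(x)F(\kappa x)$, where $F$ is a polynomial times a
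Gaussian. This is analytic in $\kappa>0$, and $\kappa^{-3}g_{\nu\mu}$ tends to
$F(0)\int w$ as $\kappa\rightarrow0$. The number
$F(0)=2\int\varphi_0\varphi_\nu\varphi_\mu\varphi_{\nu+\mu}$ is a nonzero
multiple of a product of three integrals over Hermite polynomials \cite{gr},
\begin{equation}
\int dt\:e^{-2t^2}\mathsf{H}_j(t)\mathsf{H}_l(t)\mathsf{H}_{j+l}(t)
=\frac{2^{j+l}}{\sqrt{2\pi}}\,\Gamma(j+\tfrac12)\,\Gamma(l+\tfrac12)>0\:.
\end{equation}
Hence only countably many $\kappa$ have to be avoided. We fix such a trap, and
put $z_0=(V_0,0)$ and $f=\sum_\nu2^{-\nu_1-\nu_2-\nu_3}\varphi_\nu$.

\emph{Step 2: a determinant.} Each eigenspace of $H_M(z_0)$ is spanned by a
shell of Fock states $n=\{n_\nu\}$, defined by $\sum n_\nu=M$ and
$\sum n_\nu\nu=\sigma$ for some $\sigma\in\mathbb{N}_0^3$. Fix a shell and let
$d$ be its dimension. For $z$ near $z_0$, let $P(z)$ project on the $d$ levels
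$\alpha$ that emerge from it, and put
$v(z)=\int dx\,f(x)\psi^\dagger(x)\Phi_{M-1}(z)$. The function
\begin{equation}\label{det}
G(z)=\det\left(\langle v|H_M^{j+l}P|v\rangle\right)_{j,l=0}^{d-1}
=\prod_\alpha|\langle v|\alpha\rangle|^2\prod_{\alpha<\beta}(E_\alpha-E_\beta)^2
\end{equation}
is analytic near $z_0$. The second equality is Vandermonde's formula. Since
$\langle v|\alpha\rangle=\int fD_\alpha$, we see that $G(z)\neq0$ implies that
these $d$ levels are nondegenerate and have $D_\alpha\neq0$.

\emph{Step 3: $G$ does not vanish identically.} Only the finitely many orbitals
with $\nu_i\leq\sigma_i$ occur in the shell. Their squares are linearly
independent, because they are a common Gaussian times polynomials of different
multi-degree. There are thus continuous, compactly supported $U_\nu$ with
$\int U_\nu\varphi_\mu^2=\delta_{\nu\mu}$ for these orbitals. Consider the traps
$V_0+\sum c_\nu U_\nu$ with small $c_\nu$. By first-order perturbation theory
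and the inverse function theorem, they are parametrized analytically by the
shifts $\xi_\nu$ of the orbital energies, with $\xi$ in a small ball $B$ around
zero.

Let $|n,\xi\rangle$ be the Fock states built from the perturbed orbitals. The
vectors $P(\xi,\lambda)|n,\xi\rangle$ have the overlap matrix $1+O(\lambda^2)$,
and symmetric orthonormalization turns them into a real, analytic basis. In this
basis $Pv$ is an analytic vector $b(\xi,\lambda)$. The Hamiltonian, measured
from the energy of the shell, is the analytic real symmetric matrix
\begin{equation}\label{matrix}
A_{nn'}(\xi,\lambda)=(n\cdot\xi)\,\delta_{nn'}
+\lambda\langle n,\xi|W|n',\xi\rangle+O(\lambda^2)\:.
\end{equation}
We take $B$ so small that the matrix elements of $W$ that are nonzero at $\xi=0$
remain nonzero in $B$.

Let $B_0$ be the open dense part of $B$ on which the numbers $n\cdot\xi$ are all
different. Near any point $(\xi,0)$ with $\xi\in B_0$, the matrix $A$ has an
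analytic eigenvector that continues $n$, which we normalize by setting its $n$th
component equal to one. Write its scalar product with $b$ as
\begin{equation}
h_n(\xi,\lambda)=\sum_{k\geq0}\lambda^k\,h_{n,k}(\xi)\:.
\end{equation}
By the Rayleigh-Schr\"odinger recursion, $h_{n,k}$ is an analytic function on
$B$ divided by a power of $\prod_{n'\neq n}(n-n')\cdot\xi$. Therefore, if it
vanishes on an open subset of $B_0$, it vanishes on all of $B_0$. We call $n$
\emph{decoupled} if all $h_{n,k}$ vanish identically. If no $n$ is decoupled,
then $\prod_nh_n$ is locally a product of nonzero analytic functions, and
Eq.~(\ref{det}) gives $G\not\equiv0$.

Let $K(n)=M-n_0$ be the number of excited atoms. A state with $K(n)\leq1$ is not
decoupled, because $h_{n,0}(\xi)=b_n(\xi,0)$ and $b_n(0,0)$ is a nonzero
multiple of $\int f\varphi_\sigma$. Suppose now that decoupled states exist, and
let $n$ be one with the smallest $K(n)$, so that $K(n)\geq2$. Let $\nu$ and
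$\mu$, possibly equal, be the orbitals of its two most energetic atoms. The
orbital $\rho=\nu+\mu$ has a higher energy than both and is therefore empty. The
collision $(\nu,\mu)\rightarrow(0,\rho)$ changes the occupation numbers by
\begin{equation}
r=1_0+1_\rho-1_\nu-1_\mu\:,
\end{equation}
where $1_\nu$ is a unit vector. Repeating it as often as possible generates a
chain $n^q=n+qr$ in the shell, with $q=0,\dots,Q$ and $Q\geq1$. Along the chain
$K(n^q)=K(n)-q$. Since $n_\rho=0$ and $r_\rho=1$, the chain contains every state
$n'$ of the shell for which $n'-n$ is parallel to $r$.

We can thus choose a small ball $B_1\subset B$ within the hyperplane
$r\cdot\xi=0$, such that on its closure $n\cdot\xi$ equals $n'\cdot\xi$ only for
the members $n'$ of the chain. Write $\xi=y+sr/|r|^2$ with $y\in B_1$. By
degenerate perturbation theory, the $Q+1$ eigenvalues of $A$ that belong to the
chain are $n\cdot\xi$ plus the eigenvalues of
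\begin{equation}\label{jacobi}
s\,\mathrm{diag}(0,1,\dots,Q)+\lambda J(y)\:,\qquad
J_{qq'}(y)=\langle n^q,y|W|n^{q'},y\rangle\:,
\end{equation}
up to an error of $O(s^2+\lambda^2)$ that is uniform in $y$. The matrix $J$ is
tridiagonal, because $W$ moves at most two atoms. The elements $J_{q,q+1}$ are
nonzero, because at $\xi=0$ they are positive multiples of $g_{\nu\mu}$.

A real symmetric tridiagonal matrix with nonzero elements next to the diagonal
has no degenerate eigenvalue, since an eigenvector is determined by its first
component. The matrix (\ref{jacobi}) is therefore nondegenerate for
$\lambda\neq0$, and it clearly is so for $\lambda=0$, $s\neq0$. By homogeneity
and compactness its gaps are at least a constant times $(s^2+\lambda^2)^{1/2}$.
It follows that the highest eigenvalue of $A$ in the chain is nondegenerate on
\begin{equation}
\mathcal{D}=B_1\times\{(s,\lambda):0<s^2+\lambda^2<s_0^2\}
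\end{equation}
for small $s_0$. Its eigenprojection $\Pi$, and hence $|\Pi b|^2$, is analytic
on the connected set $\mathcal{D}$.

Near a point of $\mathcal{D}$ with $\xi\in B_0$, $s<0$ and $\lambda=0$, the
highest eigenvalue is the one that continues $n^0=n$. Since $n$ is decoupled,
$|\Pi b|^2$ vanishes on an open set, and so on all of $\mathcal{D}$. Near a
point with $\xi\in B_0$, $s>0$ and $\lambda=0$, however, the highest eigenvalue
continues $n^Q$. All $h_{n^Q,k}$ therefore vanish on an open subset of $B_0$,
which means that $n^Q$ is decoupled. This contradicts the minimality of $K(n)$.
We conclude that $G\not\equiv0$.

\emph{Step 4: other traps and couplings.} The lowest nonzero term in the Taylor
series of $G$ at $z_0$ is a continuous homogeneous polynomial, whose zero set is
closed and nowhere dense. There are only countably many shells. Hence for a
dense set of points $z\in\mathcal{V}\times\mathbb{R}$, every one of the
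determinants is nonzero at $z_0+s(z-z_0)$ for sufficiently small $s>0$.

Fix such a $z$ and follow the analytic eigenvalues and eigenvectors along the
segment $0\leq s\leq1$. Every branch starts in some shell. By Step 2, no two
branches of $H_M$ have identical eigenvalues, and on no branch does $D_\alpha$
vanish identically. Nonzero analytic functions have isolated zeros, so the
conclusion of the theorem holds for all but countably many $s$. It holds in
particular at points arbitrarily close to $z$.

The set $\mathcal{G}\subset\mathcal{V}\times\mathbb{R}$ on which the conclusion
holds is thus dense. It is also a countable intersection of open sets, because
for each $M$ and $k$ it is an open condition that the $k$th level of $H_M$ is
nondegenerate and has $D_\alpha\neq0$. By the Kuratowski-Ulam theorem
\cite{oxtoby}, the traps $V$ for which $(V,\lambda_1)\in\mathcal{G}$ for some
$\lambda_1$ form a residual set. For such a trap we follow the analytic branches
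in $\lambda$. All differences of eigenvalues and all Dyson orbitals are nonzero
at $\lambda_1$, so again only countably many $\lambda$ are exceptional. This
proves Theorem~\ref{t1}.

It remains to put the emitted atom on the energy shell. For a hot level,
Eq.~(\ref{rate}) gives
\begin{equation}
\Gamma_\alpha\geq\pi p\int_{S^2}d\hat{k}\:\big|\widehat{uD_\alpha}(p\hat{k})\big|^2\:,
\qquad p^2=E_\alpha-E^0_{M-1}-\varepsilon\:.
\end{equation}
Because $u$ decays exponentially, the integral is analytic in $p$. Because
$uD_\alpha\neq0$, it does not vanish identically. Hence, for all but countably
many $\varepsilon$, every hot level has $\Gamma_\alpha>0$. We call
$(V,\lambda,\varepsilon)$ \emph{generic} if $\lambda>0$, the conclusion of
Theorem~\ref{t1} holds, and $\varepsilon$ is not one of these exceptional
values.

\subsection{Condensation time}

We now turn to the unitary evolution with the Hamiltonian (\ref{total}). Let
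$p_{\rm hot}(t)$ be the probability of finding the trapped gas in a hot level.

\begin{theorem}\label{t2}
Let $(V,\lambda,\varepsilon)$ be generic and fix $N$, $\Ecal$ and $0<\eta<1$.
Choose $\gamma>0$ such that $\Gamma_\alpha\geq\gamma$ for the finitely many hot
levels with $M_\alpha\leq N$ and $E_\alpha\leq4(\Ecal+1)/\eta$. There is an
$\Omega_0>0$ such that for $0<\Omega\leq\Omega_0$, for every initial state with
$\langle H_S\rangle\leq\Ecal$, and for all $t\geq0$,
\begin{equation}\label{main}
p_{\rm hot}(t)\leq3\exp\left(-\frac{\gamma\Omega^2t}{N+1}\right)+\eta\:,
\qquad
\langle N-\Ncal\rangle_t\leq\frac{\Ecal+1}{\varepsilon}\:.
\end{equation}
\end{theorem}

We take $\Omega N\leq1$ throughout. Since $\|I\|\leq N$ and $\langle I\rangle$
is initially zero, conservation of $H$ gives
\begin{equation}\label{energy}
\langle H_S\rangle_t+\varepsilon\langle N-\Ncal\rangle_t\leq\Ecal+1\:.
\end{equation}
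As $H_S\geq0$, this proves the second inequality. For the first we need a
version of the weak-coupling limit \cite{davies} whose error does not grow with
time, and we derive it directly. In what follows, constants may depend on
everything except $\Omega$, $t$ and the initial state.

Regard $\psi$ and $\chi$ as maps from the space of states with at most $N$ atoms
to its tensor product with $L^2(\mathbb{R}^3)$. Both have norm at most
$\sqrt{N}$, and $I=\psi^\dagger u\chi+\chi^\dagger u\psi$. Let $U_t=e^{-iHt}$,
and let $\Psi_t$ be the evolution of a pure initial state. Mixed states follow
by linearity. Using $[\chi,H]=(\varepsilon-\nabla^2)\chi+\Omega u\psi$ and
$\chi\Psi_0=0$, we find
\begin{equation}
u\chi\Psi_t=-i\Omega\int_0^tds\:(C_s\otimes U_s)\,\psi\,U_{-s}\Psi_t\:,\qquad
C_s=u\,e^{-is(\varepsilon-\nabla^2)}\,u\:.
\end{equation}
The kernel of the free propagator is bounded by $(4\pi s)^{-3/2}$, so
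$\|C_s\|=O((1+s)^{-3/2})$.

Let $X=\sum_\alpha X_\alpha|\alpha\rangle\langle\alpha|$ be a bounded real
function of the level of the trapped gas. Then
$d\langle X\rangle/dt=i\Omega\langle[I,X]\rangle$, and we obtain the exact
equation
\begin{equation}
\frac{d\langle X\rangle_t}{dt}=2\Omega^2\,\mathrm{Re}\int_0^tds\:
\big\langle[\psi^\dagger,X]\,(C_s\otimes U_s)\,\psi\,U_{-s}\big\rangle_t\:.
\end{equation}
The operator $U_s$ differs in norm from its value at $\Omega=0$ by at most
$\min(2,\Omega Ns)$, and
$\int_0^\infty ds\,(1+s)^{-3/2}\min(1,\Omega s)=O(\Omega^{1/2})$. We may
therefore put $\Omega=0$ in $U_{\pm s}$ and extend the integral to infinity,
with the result
\begin{equation}\label{redfield}
\frac{d\langle X\rangle_t}{dt}=\Omega^2\left[\langle L\rangle_t
+O(\Omega^{1/2})+O((1+t)^{-1/2})\right].
\end{equation}
Here
\begin{equation}
L=\int_0^\infty ds\:[\psi^\dagger,X]\,(C_s\otimes e^{-iH_Ss})\,\psi\,e^{iH_Ss}
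+\mathrm{h.c.}
\end{equation}
is a bounded operator on the trapped gas that commutes with $\Ncal$. Inserting a
complete set of levels shows that its diagonal elements are
\begin{equation}
\langle\alpha|L|\alpha\rangle=\sum_\beta R_{\alpha\beta}(X_\beta-X_\alpha)
\equiv(\Lcal X)_\alpha\:.
\end{equation}

The off-diagonal part $Y=L-\Lcal X$ averages out. To see this, let $P_c$ be the
finite-rank projection on the levels with energy at most $E_c$. By
Eq.~(\ref{energy}) and Markov's inequality,
\begin{equation}
|\langle Y-P_cYP_c\rangle_t|\leq2\|Y\|\,\langle1-P_c\rangle_t^{1/2}
\leq2\|Y\|\sqrt{(\Ecal+1)/E_c}\:.
\end{equation}
This is below any given $\theta>0$ if $E_c$ is large. Since $Y$ conserves
$\Ncal$ and each $H_M$ is nondegenerate, we can write $P_cYP_c=i[H_S,Z]$, where
$Z$ is the finite matrix with off-diagonal elements
$-iY_{\alpha\alpha'}/(E_\alpha-E_{\alpha'})$. Thus
$\langle P_cYP_c\rangle_t=d\langle Z\rangle_t/dt+O(\Omega)$, and
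Eq.~(\ref{redfield}) becomes
\begin{equation}\label{secular}
\frac{d}{dt}\langle X-\Omega^2Z\rangle_t\leq\Omega^2\left[\langle\Lcal X\rangle_t
+\theta+O(\Omega^{1/2})+O((1+t)^{-1/2})\right].
\end{equation}

We now choose $X_\alpha=(1+1/N)^{M_\alpha}$ for hot levels and $X_\alpha=0$ for
cold ones. Then $p_{\rm hot}\leq\langle X\rangle$ and $X<3$. Cold levels do not
decay, and every transition from a hot level removes one atom. Hence
$(\Lcal X)_\alpha\leq-\Gamma_\alpha X_\alpha/(N+1)$ for all $\alpha$. By
Eq.~(\ref{energy}), the levels above $4(\Ecal+1)/\eta$ have a total probability
of at most $\eta/4$. With $\gamma'=\gamma/(N+1)$ it follows that
\begin{equation}
\langle\Lcal X\rangle_t\leq-\gamma'\left(\langle X\rangle_t-\tfrac34\eta\right).
\end{equation}
Take $\theta=\gamma'\eta/8$ and integrate Eq.~(\ref{secular}) with the factor
$e^{\gamma'\Omega^2t}$. The last term contributes $O(\Omega)$ uniformly in $t$,
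as is seen by splitting the integral at time $\Omega^{-2}$. We arrive at
\begin{equation}
\langle X\rangle_t\leq3e^{-\gamma'\Omega^2t}+\tfrac78\eta+O(\Omega^{1/2})\:,
\end{equation}
which proves Theorem~\ref{t2} for sufficiently small $\Omega_0$. In particular,
the gas is cold with probability at least $1-2\eta$ at all times after
\begin{equation}\label{time}
t_*=\frac{N+1}{\gamma\Omega^2}\ln\frac{3}{\eta}\:.
\end{equation}

\subsection{Condensate fraction}

So far the gas did not have to be dilute. We now specialize to the
Gross-Pitaevskii limit, in which $w$ is also radial and of finite range and is
replaced by $w_N(x)=N^2w(Nx)$ for a gas that initially has $N$ atoms. If $a_0$
is the scattering length of $\lambda w$, the physical scattering length is
$a=a_0/N$. Let $\phi$ be the unique positive normalized minimizer of
\begin{equation}
\int dx\left(|\nabla\phi|^2+V|\phi|^2+4\pi a_0|\phi|^4\right),
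\end{equation}
let $e_{GP}$ be the minimum, and let $N_\phi$ count the trapped atoms in the
orbital $\phi$.

We use the following equilibrium result of Lieb and Seiringer, in the form given
in Theorem 1.1 of Ref.~\cite{nrs}. Let $K_M$ be the Hamiltonian of $M$ bosons in
a locally integrable trap $V\geq0$ that tends to infinity, with the pair
potential $\lambda w_M$. Then the ground-state energy of $K_M$ is
$Me_{GP}+o(M)$. Moreover, every sequence of normalized states with
$\langle K_M\rangle/M\rightarrow e_{GP}$ has a normalized one-particle density
matrix that converges in trace norm to $|\phi\rangle\langle\phi|$.

\begin{theorem}\label{t3}
For a residual set of traps and all but countably many $\lambda>0$ the following
holds. Let $\Ecal_N=o(N^2)$, and let the knives $\varepsilon_N$ be generic with
\begin{equation}\label{window}
(\Ecal_N+1)/N\ll\varepsilon_N\ll N\:.
\end{equation}
Then there are thresholds $\Omega_N>0$, and for each $0<\Omega\leq\Omega_N$ a
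finite time $t_N$, such that
\begin{equation}
\langle N_\phi\rangle_t/N\rightarrow1\qquad(N\rightarrow\infty)\:,
\end{equation}
uniformly in these $\Omega$, in $t\geq t_N$, and in all initial states with
$\langle H_S\rangle\leq\Ecal_N$.
\end{theorem}

Theorem~\ref{t1} can be applied to the countably many potentials $w_N$ at once.
We use Theorem~\ref{t2} with $\eta=1/N$ and take $t_N=t_*$. Put
$\zeta_N^2=(\Ecal_N+1)/(N\varepsilon_N)$, which tends to zero, and let $P_N$
project on the cold levels with at least $(1-\zeta_N)N$ atoms. By
Eq.~(\ref{main}) and Markov's inequality,
$\langle1-P_N\rangle_t\leq2/N+\zeta_N$ for $t\geq t_N$. Since $0\leq N_\phi\leq N$,
\begin{equation}
\langle N_\phi\rangle_t\geq\langle P_NN_\phi P_N\rangle_t
-2N\langle1-P_N\rangle_t^{1/2}\:.
\end{equation}
It therefore suffices to show that $\langle N_\phi\rangle/N\rightarrow1$ for
every sequence of unit vectors in the range of $P_N$. As $N_\phi$ conserves
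$\Ncal$, we may assume that each vector has a definite number $M$ of atoms. Then
$\kappa=M/N\rightarrow1$, and the energy exceeds $E^0_M$ by at most
$\varepsilon_N=o(M)$.

The dilation $x\rightarrow\kappa x$ turns $\kappa^2H_M$ into the Hamiltonian with
pair potential $\lambda w_M$ and trap $\kappa^2V(\kappa x)$. For
$V\in\mathcal{V}$ this trap equals $(1+o(1))V(x)$ uniformly in $x$. The dilated
Hamiltonian thus lies between $(1-o(1))K_M$ and $(1+o(1))K_M$, and the dilated
vectors obey $\langle K_M\rangle/M\rightarrow e_{GP}$. By the quoted result they
are completely condensed in $\phi$. Since the dilation tends strongly to the
identity, so are the original vectors. This proves Theorem~\ref{t3}.

The condition on the energy allows initial states that are very far from
condensation. Consider any Fock state of oscillator orbitals, with density
$\varrho(x)$. The exchange energy does not exceed the direct energy, and the
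orbitals are uniformly bounded. The interaction energy is therefore at most
$\lambda\|w_N\|_1\int\varrho^2=O(N)$. Hence Theorem~\ref{t3} applies to the state
in which each of the lowest $N$ orbitals holds one atom, for which
$\Ecal_N=O(N^{4/3})$. It also applies to the thermal state of the ideal gas in
a harmonic trap at any temperature $k_BT=o(N)$, whereas the critical temperature
is only of $O(N^{1/3})$.

Collisions are essential for all of this. For $\lambda=0$ the one-particle
density matrix of the trapped atoms evolves by conjugation with a contraction,
namely the trapped block of the one-particle propagator. Its largest eigenvalue
can then never increase. In the first example above it stays at most one,
whereas with interactions it reaches $N-o(N)$.

\section{CONCLUSIONS AND DISCUSSION}\label{discussion}

We have shown that evaporative cooling forms a Bose-Einstein condensate under
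the exact many-body dynamics. For a generic trap, interaction strength and
knife, the only levels of the trapped gas that do not decay are those for which
energy conservation forbids it. With weak out-coupling, any initial state
reaches these levels with high probability and loses on average at most
$(\Ecal+1)/\varepsilon$ atoms on the way. If the knife is far above the initial
energy per atom and far below $N$ trap quanta, a dilute gas keeps almost all its
atoms and almost all of them condense. The proof of Theorem~\ref{t3} uses only
the populations of the levels, so the condensate persists if the field is
switched off.

Compared with Ref.~\cite{stoof} and with the kinetic theories
\cite{luiten,growth,ev,luo}, no Boltzmann equation, $T$-matrix approximation or
rethermalization is assumed, and the gas may start far above the critical
temperature. No symmetry-breaking field or seed is needed either. The closest
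rigorous work is that of Chen and Mezher \cite{chen}. In their first paper a
mean-field wave function with a nonzero ground-state component relaxes by
radiating photons, under assumptions on the spectrum and the form factors of the
trap. Their second paper pursues the same radiative mechanism from a many-body
model. In that mechanism each atom can lose energy to the field and remain
trapped. Here the field only removes atoms, and the energy of many atoms has to
be collected on one of them by collisions. Theorem~\ref{t1} is what guarantees
that this happens.

Several ideas in the proof have a history. The relaxation of a nonlinear
Schr\"odinger wave to its ground state by emission into the continuum was
studied by Soffer and Weinstein \cite{soffer}, and the generic validity of the
golden-rule condition for embedded eigenvalues by Agmon, Herbst, and Skibsted
\cite{ahs}. Propagating a spectral property along analytic paths of potentials
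is a known method for proving genericity \cite{mason}. That energy levels can be
branches of a single analytic function goes back to Bender and Wu \cite{bender}.
The passage to Eq.~(\ref{secular}) follows the ideas of Davies \cite{davies}.
The new element is the descent in the number of excited atoms in Step 3, which
covers all many-body levels using only a local trap and one fixed pair
potential.

Our results also have clear limits. The untrapped atoms are taken not to collide
on their way out. The exceptional traps are not identified, so we cannot certify
a given trap, and $\Omega_0$ may be far smaller than the couplings used in
practice. Most importantly, we prove that $\gamma$ is positive but give no
estimate of its size. Inelastic processes with a total rate of at most
$1/\tau_{inel}$ change the probabilities at time $t_*$ by at most
$t_*/\tau_{inel}$, so the condensate forms within the lifetime of the gas if
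$t_*\ll\tau_{inel}$. However, the bound (\ref{time}) is governed by the slowest
level and is presumably much longer than the actual time. We have thus not
shown that the elastic collision time sets the scale, as Stoof argued. Nor do we
decide between his volume-independent nucleation time and the view of Kagan,
Svistunov, and Shlyapnikov \cite{kagan} that the time needed for long-range
order diverges with the size of the system. Both questions require lower bounds
on the emission rates that are explicit in $N$, and these remain to be found.

\end{document}
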